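\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{R}^{N\times n}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\snr}[1]{\lvert #1\rvert}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\tx}[1]{\textnormal{\texttt{#1}}}

\title{Translates of minima and Legendre $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
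\subjclass[2020]{49N60, 35J60}
\keywords{Higher differentiability, $(p,q)$-growth, Difference quotients}

\begin{document}

\begin{abstract}
We give a short proof of the higher differentiability theorem of De Filippis \& Koch \& Kristensen for vector-valued minimizers of integrals with Legendre $(p,q)$-growth. The minimizer is compared directly with its translates, so that no approximating problems, convex duality or Young measures are needed. The proof covers the whole range of exponents, and one hypothesis of the theorem turns out to be superfluous.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
In order to treat anisotropic energies such as convex polynomials, De Filippis \& Koch \& Kristensen \cite{dkk} singled out the variational integrals
\begin{equation}\label{fff}
\WW^{1,p}_{\loc}(\Omega,\R^{N})\ni w\mapsto \F(w;\Omega):=\int_{\Omega}F(\nabla w)\dx
\end{equation}
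whose integrand is $p$-elliptic and has its Hessian controlled by the stress:
\begin{equation}\label{leg}
\snr{F''(z)}\lesssim 1+\snr{F'(z)}^{\frac{q-2}{q-1}},\qquad 2\le p\le q.
\end{equation}
They call this \emph{Legendre $(p,q)$-growth}. The purpose of this note is an elementary proof of their main theorem, which concerns minima in the following sense.

\begin{definition}
We call $u\in \WW^{1,p}_{\loc}(\Omega,\R^{N})$ a local minimizer of $\F$ when, on each open $U\Subset\Omega$, the energy $\F(u;U)$ is finite and does not exceed $\F(u+\varphi;U)$ for any $\varphi\in \WW^{1,p}_{0}(U,\R^{N})$.
\end{definition}

Since Marcellini's papers \cite{ma1,ma2} it has been known that regularity under $(p,q)$-growth requires a restriction on $q/p$. Under the weaker condition $\snr{F''(z)}\lesssim 1+\snr{z}^{q-2}$, higher integrability and differentiability of the gradient of vector-valued minima hold for $q/p<1+2/n$ by Esposito \& Leonetti \& Mingione \cite{elm}. For $n\ge3$, Sch\"affner \cite{sch} reached $q/p<1+2/(n-1)$, following his work with Bella \cite{bs1,bs2}. Without any upper bound on $F''$, Carozza \& Kristensen \& Passarelli di Napoli \cite{ckp} used duality to cover $q/p<1+1/(n-1)$. The discovery of \cite{dkk} is that \eqref{leg} permits the larger range
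\begin{equation}\label{pq}
2\le p\le q<\frac{p(n-1)}{n-3}\quad\mbox{if}\ \ n\ge4,\qquad\qquad 2\le p\le q<\infty\quad\mbox{if}\ \ n\in\{2,3\}.
\end{equation}
Here is the statement; the assumptions and the maps $V_{\mu,\gamma}$ are described in Section \ref{pre}.

\begin{theorem}\label{hd}
Assume \eqref{pq} and \eqref{assf}, and let $u\in\WW^{1,p}_{\loc}(\Omega,\R^{N})$ be a local minimizer of $\F$. Then
\[
V_{\mu,p}(\nabla u),\ V_{1,q'}(F'(\nabla u))\in\WW^{1,2}_{\loc}(\Omega,\M),\qquad F'(\nabla u)\in \WW^{1,q'}_{\loc}(\Omega,\M),
\]
and on every ball $B\Subset\Omega$, of radius $\tx{r}$,
\begin{equation}\label{hdes}
\fint_{B/2}\snr{\nabla V_{\mu,p}(\nabla u)}^{2}+\snr{\nabla V_{1,q'}(F'(\nabla u))}^{2}\dx\le\frac{c}{\tx{r}^{2}}\left(\fint_{B}F(\nabla u)+1\dx\right)^{\tx{b}},
\end{equation}
with $c\equiv c(n,N,L,p,q)$ and $\tx{b}\equiv\tx{b}(n,p,q)$. If $\mu>0$, then also $u\in\WW^{2,2}_{\loc}(\Omega,\R^{N})$ and
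\begin{equation}\label{prod}
\sum_{s=1}^{n}\langle\partial_{s}F'(\nabla u),\partial_{s}\nabla u\rangle\in\LL^{1}_{\loc}(\Omega).
\end{equation}
\end{theorem}

This is \cite[Theorem 1.2]{dkk} in a slightly stronger form.\footnote{Numbering refers to the arXiv version of \cite{dkk}. There the estimate is stated without the factor $\tx{r}^{-2}$, although a negative power of the radius appears in its proof. The factor is forced by scaling and cannot be omitted: take $F(z)=\snr{z}^{2}$ and $u(x)=x_{1}x_{2}/\tx{r}$ on $B_{\tx{r}}(0)$, and let $\tx{r}\to0$.} For $\mu=0$ we do not need the additional hypothesis $\snr{F''(z)}\lesssim\snr{z}^{p-2}(1+\snr{F'(z)}^{(q-p)/(q-1)})$ made there, and for $\mu>0$ the constant in \eqref{hdes} does not depend on $\mu$. When $p>2$ the endpoint of \eqref{pq} is allowed too, see Remark \ref{end}.

\subsection{Techniques}
The only earlier proof we know of is the original one. It obtains pointwise inequalities from the Fenchel conjugate of $F$, builds approximating problems with $q$-growth, and appeals to the regularity theory for these problems to differentiate their Euler--Lagrange systems. Uniform estimates are then derived on spheres and passed to the limit, by means of Young measures in the case of \eqref{prod}.

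We work with $u$ itself and prove a single estimate,
\begin{equation}\label{one}
\int_{B/2}\langle F'(\nabla u(x+h))-F'(\nabla u(x)),\nabla u(x+h)-\nabla u(x)\rangle\dx\lesssim\snr{h}^{2},
\end{equation}
which gives every claim of the theorem. Two observations make approximation unnecessary. First, by convexity, $u$ and $u(\cdot+h)$ can be glued with finite energy as soon as their difference is in $\LL^{q}$ on the set where the cut-off function varies. No $\LL^{q}$-information on $\nabla u$ is involved. Second, for $\snr{h}\le\delta$, the $\WW^{1,2}$-norm of $\snr{(u(\cdot+h)-u)/\delta}^{p/2}$ is controlled by the increments of $\nabla u$ of step at most $\delta$. Taking the supremum over these steps leads to a closed, sublinear inequality for a quantity that is finite from the outset.

The other ingredients are borrowed, and we prove them in the form we need. Adapting a radial cut-off to the solution, so as to use the Sobolev inequality on spheres, is the idea of Bella \& Sch\"affner \cite{bs1,bs2}. It is combined with interpolation and absorption in \cite{sch,dkk}, and we select radii by Chebyshev's inequality as in \cite{dkk}. The pointwise bounds of Section \ref{gc} are essentially \cite[Corollaries 3.4 and 3.5]{dkk}, obtained here by calculus alone. The bound of $F'$ in terms of $F$ is also known in optimization \cite[Lemma 3.5]{li}, and inequalities like \eqref{coco} were used for stress regularity by Carstensen \& M\"uller \cite{cm}.

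\subsubsection*{Outline of the paper}
Section \ref{pre} fixes the setting and constructs the cut-off function. Section \ref{gc} contains the pointwise inequalities for $F$. In Section \ref{hdd} we compare two minimizers and prove Theorem \ref{hd}.

\section{Preliminaries}\label{pre}
Here we list the hypotheses on $F$ and the facts about Sobolev functions that enter the proof.

\subsection{Notation}
The set $\Omega\subset\R^{n}$ is open, $n\ge2$ and $N\ge1$. We write $B_{r}$ for the ball of radius $r$ centered at the origin, $B/2$ for the ball concentric with $B$ of half its radius, and $\fint$ for an average. Constants $c\ge1$ may vary between occurrences and depend at most on $(n,N,L,p,q)$ unless otherwise indicated. We put $q':=q/(q-1)$ and
\[
\ell_{\mu}(z):=(\mu^{2}+\snr{z}^{2})^{\frac12},\qquad V_{\mu,\gamma}(z):=\ell_{\mu}(z)^{\frac{\gamma-2}{2}}z,\qquad \tau_{h}g(x):=g(x+h)-g(x)\quad(h\in\R^{n}).
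\]

\subsection{Structural assumptions}
As in \cite{dkk}, there are $L>1$ and $\mu\in[0,1]$ such that, for all $z,\xi\in\M$,
\begin{equation}\label{assf}
\left\{
\begin{array}{c}
F\in\CC^{2}(\M),\\[6pt]
L^{-1}\ell_{\mu}(z)^{p}\le F(z)\le L\ell_{\mu}(z)^{p}+L\ell_{\mu}(z)^{q},\\[6pt]
L^{-1}\ell_{\mu}(z)^{p-2}\snr{\xi}^{2}\le\langle F''(z)\xi,\xi\rangle,\qquad\snr{F''(z)}\le L\big(1+\snr{F'(z)}^{\frac{q-2}{q-1}}\big).
\end{array}
\right.
\end{equation}
In particular $F$ is convex. We abbreviate $G:=1+F$. Since $(q-2)/(q-1)=2-q'$, the last bound gives
\begin{equation}\label{hess}
\snr{F''(z)}\le2L\,\ell_{1}(F'(z))^{2-q'}.
\end{equation}

\subsection{Functional analytical tools}
We use the textbook difference quotient criterion, see \cite[Section 8.1]{giu}.

\begin{lemma}\label{dq}
Let $1<t<\infty$, and let $g\in\LL^{t}(B_{3},\R^{k})$ satisfy $\nr{\tau_{h}g}_{\LL^{t}(B_{2})}\le K\snr{h}$ for $\snr{h}\le1$. Then $g\in\WW^{1,t}(B_{2},\R^{k})$. For each $s\in\{1,\dots,n\}$ we have $\nr{\partial_{s}g}_{\LL^{t}(B_{2})}\le K$, and $\delta^{-1}\tau_{\delta e_{s}}g\to\partial_{s}g$ in $\LL^{t}_{\loc}(B_{2},\R^{k})$ as $\delta\to0$.
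\end{lemma}

The next lemma is a variant of \cite[Lemma 3]{bs2}.

\begin{lemma}\label{cut}
Let $2\le m<\infty$ with $(n-3)m\le2(n-1)$, let $2\le r<R\le3$, and let $f\in\WW^{1,2}(B_{R})$. There are a measurable set $A\subset B_{R}$ and a Lipschitz function $\eta$ on $\R^{n}$ such that
\[
\mathbf{1}_{B_{r}}\le\eta\le\mathbf{1}_{B_{R}},\qquad\snr{\nabla\eta}\le\frac{2}{R-r}\mathbf{1}_{A}\ \ \mbox{a.e.},\qquad\nr{f}_{\LL^{m}(A)}^{2}\le\frac{c(n,m)}{R-r}\nr{f}_{\WW^{1,2}(B_{R})}^{2}.
\]
\end{lemma}

\begin{proof}
Set $K:=(R-r)^{-1}\int_{B_{R}}f^{2}+\snr{\nabla f}^{2}\dx$, and let $I$ be the set of $\varrho\in(r,R)$ for which
\[
\int_{\partial B_{\varrho}}f^{2}+\snr{\nabla f}^{2}\,\mathrm{d}\mathcal{H}^{n-1}\le2K.
\]
Chebyshev's inequality gives $\snr{I}\ge(R-r)/2$. Hence
\[
\eta(x):=\frac{\snr{I\cap(\snr{x},\infty)}}{\snr{I}},\qquad A:=\{x:\snr{x}\in I\}
\]
have the first two properties. For a.e.\ $\varrho\in I$, the restriction of $f$ is in $\WW^{1,2}(\partial B_{\varrho})$, and the Sobolev inequality on this $(n-1)$-dimensional sphere yields $\nr{f}_{\LL^{m}(\partial B_{\varrho})}^{m}\le c(n,m)K^{m/2}$. Integrating over $I$, with $\snr{I}\le1$, gives the third property.
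\end{proof}

\section{Growth conditions and monotonicity}\label{gc}
This section draws two pointwise consequences from \eqref{assf}. The first says that the energy density controls the stress.

\begin{lemma}
For all $z,\zeta\in\M$,
\begin{equation}\label{stress}
\ell_{1}(F'(z))^{q'}\le4L\,G(z),\qquad\qquad G(z+\zeta)\le c\,G(z)+c\snr{\zeta}^{q}.
\end{equation}
\end{lemma}

\begin{proof}
Solve $\dot y=-F'(y)$, $y(0)=z$, and put $\sigma(t):=F'(y(t))$. As $\frac{\mathrm{d}}{\mathrm{d}t}F(y)=-\snr{\sigma}^{2}$, the solution stays in the compact set $\{F\le F(z)\}$ and so exists for all $t\ge0$. Moreover $\int_{0}^{\infty}\snr{\sigma}^{2}\dt\le F(z)$, so $\sigma(t_{j})\to0$ along some sequence $t_{j}\to\infty$. Now
\[
-\frac{\mathrm{d}}{\mathrm{d}t}\ell_{1}(\sigma)^{q'}=q'\ell_{1}(\sigma)^{q'-2}\langle F''(y)\sigma,\sigma\rangle\stackrel{\eqref{hess}}{\le}4L\snr{\sigma}^{2}.
\]
Integrating over $(0,t_{j})$ and letting $j\to\infty$, we get $\ell_{1}(F'(z))^{q'}\le1+4LF(z)$, hence $\eqref{stress}_{1}$. It follows that $\snr{(G^{1/q})'}=q^{-1}G^{-1/q'}\snr{F'}\le c$. Thus $G^{1/q}$ is Lipschitz, which gives $\eqref{stress}_{2}$.
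\end{proof}

The second consequence concerns the quantities
\[
\tx{D}(z_{0},z_{1}):=\langle F'(z_{1})-F'(z_{0}),z_{1}-z_{0}\rangle,\qquad\tx{P}(z_{0},z_{1}):=(\snr{z_{0}}+\snr{z_{1}})^{p-2}\snr{z_{1}-z_{0}}^{2}.
\]

\begin{lemma}
For all $z_{0},z_{1}\in\M$,
\begin{gather}
\tx{P}(z_{0},z_{1})+\snr{V_{\mu,p}(z_{1})-V_{\mu,p}(z_{0})}^{2}+\snr{V_{1,q'}(F'(z_{1}))-V_{1,q'}(F'(z_{0}))}^{2}\le c\,\tx{D}(z_{0},z_{1}),\label{mono}\\
\snr{F'(z_{1})-F'(z_{0})}^{2}\le c\,\big(G(z_{0})+G(z_{1})\big)^{1-\frac2q}\,\tx{D}(z_{0},z_{1}).\label{coco}
\end{gather}
\end{lemma}

\begin{proof}
With $\xi:=z_{1}-z_{0}$ and $z_{t}:=z_{0}+t\xi$, we have
\begin{equation}\label{rep}
\tx{D}(z_{0},z_{1})=\int_{0}^{1}a(t)\dt,\qquad a(t):=\langle F''(z_{t})\xi,\xi\rangle\ge L^{-1}\ell_{\mu}(z_{t})^{p-2}\snr{\xi}^{2}.
\end{equation}
On the quarter of the segment next to its endpoint of larger norm, $\snr{z_{t}}\ge(\snr{z_{0}}+\snr{z_{1}})/4$. Therefore $\tx{P}\le c\,\tx{D}$. Next, $F''(z_{t})$ is symmetric and nonnegative, so $\snr{F''(z_{t})\xi}^{2}\le\snr{F''(z_{t})}a(t)$. Together with $\snr{V_{\mu,\gamma}'(z)}^{2}\le c(\gamma)\ell_{\mu}(z)^{\gamma-2}$ (in operator norm), this gives
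\begin{align*}
\Big|\frac{\mathrm{d}}{\mathrm{d}t}V_{\mu,p}(z_{t})\Big|^{2}&\le c\,\ell_{\mu}(z_{t})^{p-2}\snr{\xi}^{2}\stackrel{\eqref{rep}}{\le}c\,a(t),\\
\Big|\frac{\mathrm{d}}{\mathrm{d}t}V_{1,q'}(F'(z_{t}))\Big|^{2}&\le c\,\ell_{1}(F'(z_{t}))^{q'-2}\snr{F''(z_{t})}\,a(t)\stackrel{\eqref{hess}}{\le}c\,a(t),\\
\Big|\frac{\mathrm{d}}{\mathrm{d}t}F'(z_{t})\Big|^{2}&\le\snr{F''(z_{t})}\,a(t)\stackrel{\eqref{hess},\eqref{stress}_{1}}{\le}c\,G(z_{t})^{1-\frac2q}a(t).
\end{align*}
By convexity $G(z_{t})\le G(z_{0})+G(z_{1})$. Integration over $(0,1)$ and Jensen's inequality finish the proof.
\end{proof}

\section{Higher differentiability via translates}\label{hdd}
We first estimate the difference of two arbitrary minimizers, and then take the second to be a translate of the first.

\subsection{A Caccioppoli type inequality for two minima}

\begin{lemma}\label{cacc}
Let $U$ be a ball, and let $u_{0},u_{1}\in\WW^{1,p}(U,\R^{N})$ have finite energy, with $u_{i}$ minimizing $\F(\cdot;U)$ in $u_{i}+\WW^{1,p}_{0}(U,\R^{N})$. Set $w:=u_{1}-u_{0}$. If $\eta\colon\overline{U}\to[0,1]$ is Lipschitz, vanishes on $\partial U$, and $\snr{w\otimes\nabla\eta}\in\LL^{q}(U)$, then
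\[
\int_{U}\eta^{2}\,\tx{D}(\nabla u_{0},\nabla u_{1})\dx\le c\left(\int_{U}G(\nabla u_{0})+G(\nabla u_{1})\dx\right)^{1-\frac2q}\nr{w\otimes\nabla\eta}_{\LL^{q}(U)}^{2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi:=\eta^{2}w\in\WW^{1,p}_{0}(U,\R^{N})$, $\zeta:=2\eta\,w\otimes\nabla\eta$, and
\[
g_{t}:=F(\nabla u_{0}+t\nabla\varphi)+F(\nabla u_{1}-t\nabla\varphi),\qquad t\in[0,1].
\]
Since
\[
\nabla u_{0}+\nabla\varphi=(1-\eta^{2})\nabla u_{0}+\eta^{2}\nabla u_{1}+\zeta,\qquad\nabla u_{1}-\nabla\varphi=\eta^{2}\nabla u_{0}+(1-\eta^{2})\nabla u_{1}-\zeta,
\]
convexity and $\eqref{stress}_{2}$ give $g_{1}\le c(1+g_{0}+\snr{\zeta}^{q})\in\LL^{1}(U)$. As $t\mapsto g_{t}$ is convex, all the $g_{t}$ are integrable, and as $t\searrow0$ the quotients $(g_{0}-g_{t})/t$ increase to
\[
J:=\langle F'(\nabla u_{1})-F'(\nabla u_{0}),\nabla\varphi\rangle.
\]
By minimality the quotients have nonpositive integrals. Monotone convergence thus yields $J\in\LL^{1}(U)$ and $\int_{U}J\dx\le0$. On the other hand, \eqref{coco} and Young's inequality give
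\begin{align*}
J&=\eta^{2}\,\tx{D}(\nabla u_{0},\nabla u_{1})+\langle F'(\nabla u_{1})-F'(\nabla u_{0}),\zeta\rangle\\
&\ge\tfrac12\eta^{2}\,\tx{D}(\nabla u_{0},\nabla u_{1})-c\,\big(G(\nabla u_{0})+G(\nabla u_{1})\big)^{1-\frac2q}\snr{w\otimes\nabla\eta}^{2}.
\end{align*}
We integrate and apply H\"older's inequality to the last term.
\end{proof}

\subsection{Proof of Theorem \ref{hd}}
Let $B\Subset\Omega$ have center $x_{B}$ and radius $\tx{r}$. Replacing $u$ by the local minimizer $x\mapsto(4/\tx{r})u(x_{B}+\tx{r}x/4)$, we may assume $B=B_{4}$; this accounts for the factor $\tx{r}^{-2}$ in \eqref{hdes}. Let $m:=2(n-1)/(n-3)$ if $n\ge4$, and $m:=4q/p$ if $n\in\{2,3\}$. By \eqref{pq} we have $2\le2q/p<m$, so that
\begin{equation}\label{exp}
\frac{p}{2q}=\frac{1-\lambda}{2}+\frac{\lambda}{m}\quad\mbox{for some}\ \ \lambda\in[0,1),\qquad\mbox{and}\qquad\theta:=\frac{2\lambda}{p}<1.
\end{equation}
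For $\snr{h}\le1$ and $x\in B_{3}$, put
\[
\tx{D}_{h}(x):=\tx{D}(\nabla u(x),\nabla u(x+h)),\qquad\tx{P}_{h}(x):=\tx{P}(\nabla u(x),\nabla u(x+h)).
\]
Fix $\delta\in(0,1]$ and define
\[
\tx{M}:=\fint_{B_{4}}G(\nabla u)\dx\ge1,\qquad\quad\Phi(r):=\tx{M}+\frac{1}{\delta^{2}}\sup_{\snr{h}\le\delta}\int_{B_{r}}\tx{P}_{h}\dx,\quad r\in[2,3].
\]
The function $\Phi$ is bounded, because $\tx{P}(z_{0},z_{1})\le(\snr{z_{0}}+\snr{z_{1}})^{p}$ and $\snr{\nabla u}\in\LL^{p}(B_{4})$. No constant below depends on $\delta$ or $h$.

\subsubsection*{Step 1: a Sobolev bound for the difference quotient}
Let $2\le r<R\le3$ and $\snr{h}\le\delta$, and set
\[
v:=\frac{\tau_{h}u}{\delta}\in\WW^{1,p}(B_{3},\R^{N}),\qquad f:=\snr{v}^{\frac p2}\in\WW^{1,2}(B_{3}).
\]
For a.e.\ $x\in B_{3}$,
\begin{equation}\label{seg}
\snr{v(x)}\le\int_{0}^{1}\snr{\nabla u(x+th)}\dt\le\snr{\nabla u(x)}+\int_{0}^{1}\snr{\tau_{th}\nabla u(x)}\dt.
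\end{equation}
The first inequality and $\eqref{assf}_{2}$ bound $\nr{f}_{\LL^{2}(B_{3})}^{2}$ by $c\,\tx{M}$. The second, combined with the inequalities of Young and Jensen, gives
\begin{align*}
\delta^{2}\snr{\nabla f}^{2}\le c\snr{v}^{p-2}\snr{\tau_{h}\nabla u}^{2}&\le c\snr{\nabla u}^{p-2}\snr{\tau_{h}\nabla u}^{2}+c\snr{\tau_{h}\nabla u}^{p}+c\int_{0}^{1}\snr{\tau_{th}\nabla u}^{p}\dt\\
&\le c\,\tx{P}_{h}+c\int_{0}^{1}\tx{P}_{th}\dt,
\end{align*}
where the last line uses $\snr{z_{1}-z_{0}}^{p}\le\tx{P}(z_{0},z_{1})$. All the steps $th$ have length at most $\delta$, and so
\begin{equation}\label{sob}
\nr{f}_{\LL^{2}(B_{R})}^{2}\le c\,\tx{M},\qquad\qquad\nr{f}_{\WW^{1,2}(B_{R})}^{2}\le c\,\Phi(R).
\end{equation}

\subsubsection*{Step 2: comparison with a translate}
Let $A$ and $\eta$ be given by Lemma \ref{cut} for this $f$. Interpolating according to \eqref{exp}, we get
\[
\nr{v}_{\LL^{q}(A)}^{2}=\nr{f}_{\LL^{2q/p}(A)}^{4/p}\le\nr{f}_{\LL^{2}(A)}^{4(1-\lambda)/p}\nr{f}_{\LL^{m}(A)}^{2\theta}\stackrel{\eqref{sob}}{\le}c\,\tx{M}\left(\frac{\Phi(R)}{R-r}\right)^{\theta}.
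\]
In particular $\snr{\tau_{h}u\otimes\nabla\eta}\le2\delta(R-r)^{-1}\snr{v}\mathbf{1}_{A}$ belongs to $\LL^{q}(B_{R})$. Since $F$ is autonomous and $B_{R}+h\subset B_{4}$, Lemma \ref{cacc} applies on $B_{R}$ to $u_{0}=u$ and $u_{1}=u(\cdot+h)$. Recalling that $\tx{M}\ge1$ and $R-r\le1$, we obtain
\begin{equation}\label{key}
\frac{1}{\delta^{2}}\int_{B_{r}}\tx{D}_{h}\dx\le\frac{c\,\tx{M}}{(R-r)^{2}}\nr{v}_{\LL^{q}(A)}^{2}\le\frac{c\,\tx{M}^{2}\,\Phi(R)^{\theta}}{(R-r)^{3}}\qquad\mbox{for all}\ \ \snr{h}\le\delta.
\end{equation}

\subsubsection*{Step 3: absorption}
By \eqref{mono} we have $\tx{P}_{h}\le c\,\tx{D}_{h}$. Taking the supremum over $h$ in \eqref{key} and using $\Phi\ge1$, we find
\begin{equation}\label{loop}
\Phi(r)\le c\,\tx{M}^{2}(R-r)^{-3}\,\Phi(R)^{\theta}\qquad\mbox{whenever}\ \ 2\le r<R\le3.
\end{equation}
This is absorbed by the classical device of a weighted supremum. Let $\beta:=3/(1-\theta)$ and $\tx{S}:=\sup_{2\le r<3}(3-r)^{\beta}\Phi(r)<\infty$. Choose $R=(r+3)/2$, so that $R-r=3-R=(3-r)/2$. As $\beta-3=\beta\theta$,
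\[
(3-r)^{\beta}\Phi(r)\stackrel{\eqref{loop}}{\le}c\,\tx{M}^{2}\big((3-R)^{\beta}\Phi(R)\big)^{\theta}\le c\,\tx{M}^{2}\,\tx{S}^{\theta}.
\]
Hence $\tx{S}\le c\,\tx{M}^{\tx{b}}$ with $\tx{b}:=2/(1-\theta)$, and in particular $\Phi(5/2)\le c\,\tx{M}^{\tx{b}}$. We insert this in \eqref{key} with $r=2$, $R=5/2$ and $\snr{h}=\delta$. Since $2+\theta\tx{b}=\tx{b}$ and $\delta\in(0,1]$ was arbitrary, we arrive at \eqref{one} in the form
\begin{equation}\label{fin}
\int_{B_{2}}\tx{D}_{h}\dx\le c\,\tx{M}^{\tx{b}}\snr{h}^{2}\qquad\mbox{for all}\ \ \snr{h}\le1.
\end{equation}

\subsubsection*{Step 4: conclusion}
The maps $V_{\mu,p}(\nabla u)$ and $V_{1,q'}(F'(\nabla u))$ are square integrable on $B_{4}$, by $\eqref{assf}_{2}$ and $\eqref{stress}_{1}$. By \eqref{mono}, \eqref{fin} and Lemma \ref{dq}, they belong to $\WW^{1,2}(B_{2},\M)$ and satisfy \eqref{hdes}. Likewise $F'(\nabla u)\in\LL^{q'}(B_{4},\M)$, and H\"older's inequality with $\frac{1}{q'}=(\frac12-\frac1q)+\frac12$ gives
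\[
\nr{\tau_{h}F'(\nabla u)}_{\LL^{q'}(B_{2})}^{2}\stackrel{\eqref{coco}}{\le}c\,\tx{M}^{1-\frac2q}\int_{B_{2}}\tx{D}_{h}\dx\stackrel{\eqref{fin}}{\le}c\,\tx{M}^{\tx{b}+1}\snr{h}^{2}.
\]
Thus $F'(\nabla u)\in\WW^{1,q'}(B_{2},\M)$.

Finally let $\mu>0$. Then \eqref{rep} gives $\snr{\tau_{h}\nabla u}^{2}\le L\mu^{2-p}\,\tx{D}_{h}$, so $\nabla u\in\WW^{1,2}(B_{2},\M)$. By Lemma \ref{dq}, the difference quotients of $\nabla u$ and of $F'(\nabla u)$ in the direction $e_{s}$ converge a.e.\ in $B_{2}$ to the weak derivatives along some sequence $\delta_{j}\searrow0$. As $\tx{D}_{h}\ge0$, the function $\langle\partial_{s}F'(\nabla u),\partial_{s}\nabla u\rangle$ is nonnegative, and Fatou's lemma yields
\[
\int_{B_{2}}\langle\partial_{s}F'(\nabla u),\partial_{s}\nabla u\rangle\dx\le\liminf_{j\to\infty}\frac{1}{\delta_{j}^{2}}\int_{B_{2}}\tx{D}_{\delta_{j}e_{s}}\dx\stackrel{\eqref{fin}}{\le}c\,\tx{M}^{\tx{b}}.
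\]
The ball $B\Subset\Omega$ was arbitrary, so \eqref{prod} and the other local statements follow. \qed

\begin{remark}\label{end}
The proof uses \eqref{pq} only through $0\le\lambda\le1$ and $\theta<1$ in \eqref{exp}. If $n\ge4$, $p>2$ and $q=p(n-1)/(n-3)$, then $\lambda=1$ and $\theta=2/p<1$. Theorem \ref{hd} therefore holds in this borderline case as well.
\end{remark}

\end{document}
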